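# A Short Proof That Time-PD Is Fixed-Parameter Tractable in the Loss of Diversity

Claude

*Autonomous unpublished manuscript*

## Abstract

In Time-PD, every taxon of a phylogenetic tree has a rescue length and an extinction time, and one seeks a schedule that saves a set of taxa of phylogenetic diversity at least $D$. Jones and Schestag proved that Time-PD can be solved in $\mathcal O^*(2^{6.056\overline D+o(\overline D)})$ time, where $\overline D$ is the acceptable loss of diversity. We give a short proof of a stronger bound.

Each vertex of the tree passes the weight above it to one of its children. This replaces phylogenetic diversity by an additive weight function, for which a classical scheduling recurrence solves the problem. For any fixed solution, at most $\overline D$ binary choices matter. The running time is $\mathcal O^*(2^{2\overline D+o(\overline D)})$ with a fully self-contained argument, and $\mathcal O^*(2^{\overline D+o(\overline D)})$ with the universal sets of Naor, Schulman, and Srinivasan. We also shorten the proof of the companion theorem for the parameter $D$.

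## 1 Introduction

Phylogenetic diversity [6] values a set of taxa by the total weight of the edges that connect it to the root of a phylogenetic tree. A most diverse set of a given size can be found greedily [11, 14]. Jones and Schestag [7] added time to this model: rescuing a taxon takes work, and the work must be finished before the taxon dies out. The resulting problem is called Time-PD if teams may share the work on a taxon, and s-Time-PD otherwise. Both are NP-hard.

Our subject is the following theorem of [7], which is Theorem 4.2 in Schestag's thesis [12].

> Time-PD can be solved in $\mathcal O^*(2^{6.056\overline D+o(\overline D)})$ time.

The thesis treats several problems and singles out this proof as arguably its hardest. The difficulty is that the objective follows the tree, while the constraints follow the order of the extinction times. The proof in [7, 12] handles both in one dynamic program over pairs of color sets. It uses an auxiliary colored problem, six lemmas, and fourteen conditions on so-called anchored taxa sets and their elements. We know of no other proof.

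**Related Work.** Most of our ingredients are known.

- For an additive objective, we use the recurrence of Lawler and Moore [9].
- A monotone submodular function with value $0$ on the empty set, such as phylogenetic diversity, is a maximum of additive functions by the work of Edmonds [5].
- Distributing edge weights among descendant taxa is the principle behind diversity indices [3, 15]. On binary trees, the average of our weight functions is the equal splits index. A fixed decomposition of the tree into paths ending in leaves is used in [13] to maximize diversity under a size constraint.
- Guessing a few binary choices by means of universal sets [10] is the derandomized form of random separation [4]. Jones and Schestag apply it to colorings of the taxa of a network [8, 12].

Our heir edges are also related to the sibling edges that certify the survival of a vertex in [7, 12].

**Our Contribution.** We remove the tree before any scheduling is done. Lemma 3.2 shows that a small family of additive weight functions never overestimates diversity and represents every set of small loss exactly. The theorem follows by running the Lawler–Moore recurrence once for each function. The same lemma improves the known bound for Max-All-Paths-PD (MapPD) on networks.

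For completeness, we also reprove the other principal result on extinction times, which concerns the parameter $D$ [12, Theorem 4.1]. There we keep the color coding of Jones and Schestag and only merge their dynamic programs into one recurrence. No result of [7, 8, 12] is used in any proof.

| Problem | Earlier bound | This paper |
|---|---|---|
| Time-PD | $2^{6.056\overline D+o(\overline D)}$ [7, 12] | $2^{\overline D+o(\overline D)}$ (Theorem 3.1) |
| MapPD | $2^{\overline D+\overline k+o(\overline D)}$ [8, 12] | $2^{\overline D+o(\overline D)}$ (Corollary 3.3) |
| Time-PD, s-Time-PD | $2^{2.443D+o(D)}$ [7, 12] | the same (Theorem 4.1) |

*Table 1: Running times up to polynomial factors. Here $\overline k$ is the number of taxa that must go extinct.*

**Structure of the Paper.** Section 2 contains the definitions and three standard facts, with proofs. Section 3 proves the main theorem, Section 4 treats the parameter $D$, and Section 5 concludes.

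## 2 Preliminaries

### 2.1 Definitions

We write $[a]=\{1,\dots,a\}$. For a numerical function $g$ and a set $A$, we write $g(A)=\sum_{a\in A}g(a)$. Numbers are encoded in binary, and $\mathcal O^*$ hides factors polynomial in the input size. All algorithms in our theorems are deterministic.

**Phylogenetic Diversity.** A *phylogenetic $X$-tree* $\mathcal T=(V,E,\lambda)$ is a rooted tree, directed away from the root, with positive integer edge weights $\lambda$. Its leaves are the *taxa* $X$. Let $n=|X|$ and $m=|E|$. The *offspring* $\operatorname{off}(v)$ of a vertex $v$ are the taxa reachable from $v$, and $\operatorname{off}(uv)=\operatorname{off}(v)$ for an edge $uv$. The *phylogenetic diversity* of $S\subseteq X$ is
$$\mathrm{PD}(S)=\sum_{e\in E:\ \operatorname{off}(e)\cap S\neq\emptyset}\lambda(e).$$

**Problem Definitions and Parameterizations.** Each taxon $x$ has a positive integer *rescue length* $\ell(x)$ and an integer *extinction time* $\operatorname{ex}(x)$. Team $i$ is given by integers $0\le s_i<f_i$. It supplies the *person-hours* $(i,j)$ for all integer times $j$ with $s_i<j\le f_i$.

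A *schedule* assigns each person-hour to at most one taxon. It *saves* $S$ if each $x\in S$ receives at least $\ell(x)$ person-hours, all at times at most $\operatorname{ex}(x)$. In that case $S$ is *savable*. A schedule is *strict* if no taxon is served by two different teams.

> **Time-PD**
> **Input:** A phylogenetic $X$-tree, the functions $\ell$ and $\operatorname{ex}$, the teams, and an integer $D\ge0$.
> **Question:** Does some schedule save a set $S$ with $\mathrm{PD}(S)\ge D$?

In s-Time-PD, the schedule must be strict. The *acceptable loss of diversity* is $\overline D=\mathrm{PD}(X)-D$. We assume $\overline D\ge0$, since otherwise the answer is no.

Number the taxa $x_1,\dots,x_n$ by non-decreasing extinction time, and let $X_i=\{x_1,\dots,x_i\}$. The number of person-hours up to time $\tau$ is
$$H(\tau)=\sum_i\max\{0,\ \min\{f_i,\tau\}-s_i\}.$$
The *chronological order* lists the person-hours by time and breaks ties by team.

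### 2.2 Observations

The first fact is the earliest-deadline rule.

**Lemma 2.1.** *A set $S$ is savable if and only if $\ell(S\cap X_i)\le H(\operatorname{ex}(x_i))$ for every $x_i\in S$. In that case, $S$ can be saved so that each $x\in S$ receives $\ell(x)$ person-hours that are consecutive in the chronological order.*

*Proof.* All taxa of $S\cap X_i$ must be served by time $\operatorname{ex}(x_i)$, so the condition is necessary. If it holds, hand out the person-hours chronologically to the taxa of $S$, in the order of their indices. Taxon $x_i$ finishes with person-hour number $\ell(S\cap X_i)\le H(\operatorname{ex}(x_i))$, which is on time. ∎

The second fact is the Lawler–Moore algorithm [9], with the table indexed by lost weight.

**Lemma 2.2.** *Given $w\colon X\to\mathbb N_0$, one can decide in $\mathcal O^*(\overline D+1)$ time whether some savable set $S$ satisfies $w(X\setminus S)\le\overline D$.*

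*Proof.* *Table definition.* For $0\le i\le n$ and $d\le\overline D$, let $\mathrm{DP}[i,d]$ be the minimum of $\ell(S)$ over the savable sets $S\subseteq X_i$ with $w(X_i\setminus S)\le d$. It is $\infty$ if there is no such set, in particular if $d<0$.

*Algorithm.* For $d\ge0$, set $\mathrm{DP}[0,d]=0$ and
$$\mathrm{DP}[i,d]=\min\bigl\{\mathrm{DP}[i-1,d-w(x_i)],\ \ \mathrm{DP}[i-1,d]+\ell(x_i)\bigr\},$$
where the second term is admitted only if it is at most $H(\operatorname{ex}(x_i))$. Answer yes if and only if $\mathrm{DP}[n,\overline D]<\infty$.

*Correctness and running time.* The first term covers the sets without $x_i$. By Lemma 2.1, a set $S\subseteq X_i$ containing $x_i$ is savable exactly if $S\setminus\{x_i\}$ is savable and $\ell(S)\le H(\operatorname{ex}(x_i))$. So the second term covers the sets with $x_i$. We compute $n(\overline D+1)$ entries, each in polynomial time. ∎

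A family $\mathcal U$ of subsets of $E$ is *$k$-universal* if, for all $J\subseteq K\subseteq E$ with $|K|\le k$, some $M\in\mathcal U$ satisfies $M\cap K=J$. The third fact provides such families. We include the construction of Alon, Goldreich, Håstad, and Peralta [1] so that the main proof needs no citation.

**Lemma 2.3.** *A $k$-universal family can be listed in $4^k(m+k)^{\mathcal O(1)}$ time.*

*Proof.* Identify $E$ with $[m]$, and let $q\le2^{k+1}m$ be the least power of two exceeding $2^km$. For each $a\in\mathbb F_q$ and each of the $q$ linear maps $\varphi\colon\mathbb F_q\to\mathbb F_2$ over $\mathbb F_2$, list the set $\{i\in[m]:\varphi(a^i)=1\}$. This gives $q^2$ sets. An irreducible polynomial defining $\mathbb F_q$ can be found with at most $q^2$ trial divisions.

Let $|K|\le k$. There are fewer than $2^k$ polynomials $\sum_{i\in I}z^i$ with $\emptyset\ne I\subseteq K$, and each has at most $m$ roots. So some $a\in\mathbb F_q$ is a root of none of them. The elements $a^i$ with $i\in K$ are then linearly independent over $\mathbb F_2$, and $\varphi$ can take any prescribed values on them. ∎

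The following published result only serves to lower the base of our running time from $4$ to $2$, and to supply the colorings in Section 4.

**Theorem 2.4** (Naor, Schulman, and Srinivasan [10])**.** *Let $1\le k\le N$.*

*(a) A $k$-universal family on an $N$-element set can be listed in $2^kk^{\mathcal O(\log k)}N^{\mathcal O(1)}$ time.*

*(b) In $e^kk^{\mathcal O(\log k)}N^{\mathcal O(1)}$ time, one can list functions $[N]\to[k]$ such that every $k$-element subset of $[N]$ is mapped onto $[k]$ by one of them.*

In (a), the restriction on $k$ is harmless: $\{\emptyset\}$ is $0$-universal, and an $N$-universal family is $k$-universal for every $k$.

## 3 The Acceptable Loss of Diversity $\overline D$

**Theorem 3.1.** *Time-PD can be solved in $\mathcal O^*(2^{\overline D+o(\overline D)})$ time. With Lemma 2.3 in place of Theorem 2.4, the running time is $\mathcal O^*(2^{2\overline D+o(\overline D)})$.*

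Either bound implies the theorem of Jones and Schestag.

Fix an order on the outgoing edges of every vertex, and let $M\subseteq E$ be a set of *marked* edges. The *heir edge* of a non-leaf vertex is its first unmarked outgoing edge, or its last outgoing edge if all are marked. Starting at the head of an edge $e$ and following heir edges, we arrive at a taxon, the *owner* of $e$. Let $w_M(x)$ be the total weight of the edges owned by $x$.

For example, let an edge of weight $5$ enter a vertex whose two children are leaves $x$ and $y$, attached by edges of weight $1$. These three edges give $(x,y)$ the weights $(6,1)$ or $(1,6)$, depending on the heir edge. Losing only $x$ costs $1$ unit of diversity. The second choice reports this loss exactly, and the first overestimates it.

**Lemma 3.2.** *Let $S\subseteq X$.*

*(a) For every $M\subseteq E$, we have $w_M(X)=\mathrm{PD}(X)$ and $w_M(S)\le\mathrm{PD}(S)$.*

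*(b) If $\mathrm{PD}(S)\ge D$, then every $\overline D$-universal family contains a set $M$ with $w_M(S)=\mathrm{PD}(S)$.*

*Proof.* Call a vertex or an edge *alive* if it has an offspring in $S$, and *dead* otherwise. Thus $\mathrm{PD}(S)$ is the total weight of the alive edges.

(a) Every edge has exactly one owner, and the owner is one of its offspring. Hence $w_M(X)=\lambda(E)=\mathrm{PD}(X)$, and every edge owned by a taxon of $S$ is alive.

(b) The dead edges have total weight at most $\overline D$, so there are at most $\overline D$ of them. For each alive non-leaf vertex $v$, let $r_v$ be the number of its dead outgoing edges. This is less than the out-degree of $v$. Let $K$ consist of the *first* $r_v$ outgoing edges of each such $v$. Then $|K|\le\overline D$, so the family contains a set $M$ that marks exactly the dead edges within $K$.

We claim that the heir edge of every alive non-leaf vertex $v$ is alive.

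- If one of the first $r_v$ outgoing edges of $v$ is unmarked, then the heir edge is an unmarked edge of $K$. It is therefore alive.
- Otherwise, the first $r_v$ outgoing edges are all marked, so they are precisely the dead outgoing edges of $v$. The heir edge comes after them and is therefore alive.

Consequently, following heir edges from the head of an alive edge leads to an alive leaf, that is, to a taxon of $S$. So $S$ owns all alive edges, and $w_M(S)\ge\mathrm{PD}(S)$. Equality follows from (a). ∎

*Proof of Theorem 3.1.* *Algorithm.* List a $\overline D$-universal family $\mathcal U$. For each $M\in\mathcal U$, compute $w_M$ and use Lemma 2.2 to test whether some savable set $S$ satisfies $w_M(X\setminus S)\le\overline D$. Answer yes if and only if some test succeeds.

*Correctness.* Since $w_M(X)=D+\overline D$, the tested inequality is equivalent to $w_M(S)\ge D$. If a test succeeds with $S$, then $\mathrm{PD}(S)\ge D$ by Lemma 3.2(a). Conversely, if $S$ is savable and $\mathrm{PD}(S)\ge D$, then $w_M(S)\ge D$ for some $M\in\mathcal U$ by Lemma 3.2(b).

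*Running time.* Each set $M$ takes $\mathcal O^*(\overline D+1)$ time. Listing $\mathcal U$ by Theorem 2.4(a) or by Lemma 2.3 gives the two bounds. ∎

The definitions of $\mathrm{PD}$ and $w_M$ and the proof of Lemma 3.2 apply unchanged to any directed acyclic graph with positive integer edge weights whose sinks are the taxa. On a phylogenetic network, $\mathrm{PD}$ is known as all-paths diversity. MapPD asks whether a network has a set of at most $k$ taxa with all-paths diversity at least $D$.

**Corollary 3.3.** *MapPD can be solved in $\mathcal O^*(2^{\overline D+o(\overline D)})$ time.*

*Proof.* For each $M$ in a $\overline D$-universal family, test whether the $\min\{k,n\}$ heaviest taxa under $w_M$ have total weight at least $D$. By Lemma 3.2, some test succeeds exactly on the yes-instances. Theorem 2.4(a) gives the running time. ∎

## 4 The Diversity $D$

This section is independent of Section 3. As in [7, 12], we apply color coding [2] to the units of edge weight. The simplification is that both problems become the selection of disjoint intervals on one line, so that a single table suffices.

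**Theorem 4.1.** *Time-PD and s-Time-PD can be solved in $\mathcal O^*(2^{2.443D+o(D)})$ time.*

*Proof.* We may assume $1\le D\le\mathrm{PD}(X)$.

*Reduction.* Number the person-hours $1,2,\dots$. For Time-PD, number them chronologically. For s-Time-PD, number them team by team, and chronologically within each team. A *slot* for a taxon $x$ is an interval of $\ell(x)$ consecutive person-hours, all at times at most $\operatorname{ex}(x)$ and, for s-Time-PD, all of one team. By Lemma 2.1, applied to each team separately in the strict case, a set can be saved if and only if its taxa have pairwise disjoint slots.

Let $\operatorname{next}(x,h)$ be the earliest end of a slot for $x$ that starts after number $h$, or $\infty$ if there is none. This value is non-decreasing in $h$. It can be computed in polynomial time: for Time-PD, test the start $h+1$, and for s-Time-PD, test the earliest start after $h$ in each team.

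Place $\min\{\lambda(e),D\}$ tokens on each edge $e$. In total there are $N$ tokens, where $D\le N\le mD$. We have $\mathrm{PD}(S)\ge D$ if and only if the edges with an offspring in $S$ carry at least $D$ tokens.

Use Theorem 2.4(b) to list colorings of the tokens with colors from $[D]$. For a given coloring, let $c(x)$ be the set of colors on the path from the root to $x$. Say that $S$ *covers* $C\subseteq[D]$ if $C\subseteq\bigcup_{x\in S}c(x)$. Then $\mathrm{PD}(S)\ge D$ if and only if $S$ covers $[D]$ under one of the listed colorings.

*Table definition.* Fix a coloring. Let $\mathrm{DP}[C]$ be the least $h\ge0$ such that some set covering $C$ has pairwise disjoint slots within $[h]$, or $\infty$ if there is no such $h$.

*Algorithm.* Set $\mathrm{DP}[\emptyset]=0$. For $C\ne\emptyset$, set
$$\mathrm{DP}[C]=\min_{x:\ c(x)\cap C\ne\emptyset}\operatorname{next}\bigl(x,\mathrm{DP}[C\setminus c(x)]\bigr),$$
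where $\min\emptyset=\infty$. Answer yes if and only if $\mathrm{DP}[[D]]<\infty$ for some coloring.

*Correctness.* Consider a finite term on the right. Take an optimal set for $C\setminus c(x)$ and add $x$ with its next slot, unless $x$ is already present. The result covers $C$, so $\mathrm{DP}[C]$ is at most this term.

Conversely, take an optimal set for $C$ and discard all taxa that have no color in $C$. Let $x$ be the remaining taxon with the last slot, and let this slot start at $h+1$. The other taxa cover $C\setminus c(x)$ within $[h]$. Hence
$$\operatorname{next}\bigl(x,\mathrm{DP}[C\setminus c(x)]\bigr)\le\operatorname{next}(x,h)\le\mathrm{DP}[C].$$

*Running time.* There are $\mathcal O^*(e^{D+o(D)})$ colorings, each with a table of $2^D$ entries, and $2e<2^{2.443}$. ∎

## 5 Discussion

Lemma 3.2 does not refer to schedules. It reduces maximizing diversity with loss at most $\overline D$, under any constraint on the saved set, to $\mathcal O^*(2^{\overline D+o(\overline D)})$ instances with the same constraint and an additive objective. If randomization is allowed, universal families are not needed at all: a uniformly random $M$ marks $K$ correctly with probability at least $2^{-\overline D}$.

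The base $2$ is optimal for families of additive lower bounds on diversity. Give the root $\overline D\ge2$ children with two leaves each, and let all edges have weight $1$. Each of the $2^{\overline D}$ sets that keep one leaf of every pair loses exactly $\overline D$. If $S\ne S'$ are two of these sets and $w$ is additive with $w\le\mathrm{PD}$ on all sets, then
$$w(S)+w(S')\le\mathrm{PD}(S\cup S')+\mathrm{PD}(S\cap S')<\mathrm{PD}(S)+\mathrm{PD}(S').$$
So $w$ is exact on at most one of them. We do not know whether another method solves Time-PD in $\mathcal O^*(c^{\overline D})$ time for some $c<2$.

## References

[1] N. Alon, O. Goldreich, J. Håstad, and R. Peralta. Simple constructions of almost $k$-wise independent random variables. *Random Structures & Algorithms* 3, 1992.

[2] N. Alon, R. Yuster, and U. Zwick. Color-coding. *Journal of the ACM* 42, 1995.

[3] M. Bordewich and C. Semple. Quantifying the difference between phylogenetic diversity and diversity indices. *Journal of Mathematical Biology* 88:40, 2024.

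[4] L. Cai, S. M. Chan, and S. O. Chan. Random separation: a new method for solving fixed-cardinality optimization problems. In *Proc. IWPEC*, 2006.

[5] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, Gordon and Breach, 1970.

[6] D. P. Faith. Conservation evaluation and phylogenetic diversity. *Biological Conservation* 61, 1992.

[7] M. Jones and J. Schestag. Maximizing phylogenetic diversity under time pressure: planning with extinctions ahead. arXiv:2403.14217, 2024.

[8] M. Jones and J. Schestag. Maximizing all-paths phylogenetic diversity: parameterized approaches for networks. arXiv:2607.12670, 2026.

[9] E. L. Lawler and J. M. Moore. A functional equation and its application to resource allocation and sequencing problems. *Management Science* 16, 1969.

[10] M. Naor, L. J. Schulman, and A. Srinivasan. Splitters and near-optimal derandomization. In *Proc. FOCS*, 1995.

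[11] F. Pardi and N. Goldman. Species choice for comparative genomics: being greedy works. *PLoS Genetics* 1, 2005.

[12] J. Schestag. *Who Should Have a Place on the Ark? Parameterized Algorithms for the Maximization of Phylogenetic Diversity.* Dissertation, Friedrich Schiller University Jena. arXiv:2510.01849, 2025.

[13] A. Spillner, B. T. Nguyen, and V. Moulton. Computing phylogenetic diversity for split systems. *IEEE/ACM Transactions on Computational Biology and Bioinformatics* 5, 2008.

[14] M. Steel. Phylogenetic diversity and the greedy algorithm. *Systematic Biology* 54, 2005.

[15] K. Wicke and M. Steel. Combinatorial properties of phylogenetic diversity indices. arXiv:1902.02463, 2019.
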